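\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newenvironment{rem}{\medskip\noindent\textbf{Remark.}}{\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{}^t}

\title{Generic arcs and the difference Galois groups\\ of integrable symplectic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
\textit{Casale and Roques proved that the discrete variational equations of a rational symplectic map which is integrable in the non-commutative sense have virtually commutative Galois groups. We give a short proof by differentiating a generic formal arc. It uses neither Ziglin's lemma nor the Malgrange groupoid, and it only requires the level sets of the first integrals to be isotropic.}
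\end{abstract}

\selectlanguage{french}
\begin{abstract}
\textit{Casale et Roques ont montr\'e que les \'equations variationnelles discr\`etes d'une application rationnelle symplectique int\'egrable ont des groupes de Galois virtuellement commutatifs. Nous en donnons une preuve courte, en d\'erivant un arc formel g\'en\'erique, sans lemme de Ziglin ni groupo\"ide de Malgrange.}
\end{abstract}
\selectlanguage{english}
\hrule

\tableofcontents

\section{Introduction-Organization}

An effective way to show that a dynamical system has few first integrals is to linearize it along a known solution. Ziglin \cite{ziglin} showed that the first integrals of a Hamiltonian system constrain the monodromy of the linearized equation. Morales and Ramis \cite{MR} replaced monodromy by the differential Galois group, and proved that Liouville integrability forces its neutral component to be commutative. Their theorem was extended to higher variational equations in \cite{MRS} and to non-commutative integrability in \cite{MP}. Casale \cite{casale} recovered it from the Malgrange pseudogroup and Artin approximation.

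For the iteration of a rational map, the corresponding result is the main theorem of Casale and Roques \cite{CR}, who later treated integrability by quadratures \cite{CR2}.

\begin{theo}[Casale-Roques]\label{CRtheo}
If a symplectic map $f$ is integrable in the non-commutative sense, then along every $\phi$-adapted curve the Galois group of its discrete variational equation has a commutative neutral component.
\end{theo}

There are two proofs in \cite{CR}. The first follows \cite{MR}. It replaces the first integrals by their lowest order terms along the curve, uses Ziglin's lemma to restore their independence, and deduces that the variational equation is itself integrable. This structure is then carried over to invariants of the Galois group, and one concludes with their commuting symplectic gradients. The second proof goes through the Malgrange groupoid. It also uses Ziglin's lemma, together with a comparison statement left as a conjecture there.

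The proof below never shows that the variational equation is integrable and constructs no invariant of the Galois group. We take a formal arc issuing from the curve, with indeterminate coefficients. Along this arc, a first integral becomes a Laurent series whose coefficients are constants of a difference field. An element of the Lie algebra of the Galois group is a derivation, and it can be extended so as to kill all constants. The derivative of the arc is then tangent to the level sets of the first integrals. Two such derivatives are therefore orthogonal for the symplectic form, and the first term of this identity says that the two elements commute. Independence of the first integrals plays no role, so it never has to be restored.

Several ingredients are borrowed. Working with whole formal solutions, and not only their linear terms, is the point of view of Morales, Ramis and Sim\'o \cite{MRS}. Jets and arcs over differential or difference fields are used for other purposes in \cite{PZ,MPS}. Lemmas \ref{galois} and \ref{extension} rest on two classical facts of Picard-Vessiot theory, namely that the Lie algebra acts by derivations and that constants are linearly disjoint (see \cite{kolchin} for the differential case). The closing matrix computation is the identification of $\mathfrak{sp}_{2n}$ with quadratic Hamiltonians, as in the key lemma of Morales and Ramis (see \cite[Lemma III.3.7]{audin} and \cite{MP}). Our contribution is the way these are combined. Beyond textbook algebra, we only quote the basic properties of Picard-Vessiot rings listed in section \ref{PV}.

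Sections \ref{notations} and \ref{integrability} fix the setting. Section \ref{linear} constructs the derivations and section \ref{arcs} the arc. The theorem is proved in section \ref{main} under a weaker hypothesis, and section \ref{example} shows that this hypothesis is strictly weaker.

\section{Notations-Hypotheses}\label{notations}

The setting is that of \cite{CR}:
\begin{itemize}
\item $(V,\omega)$ is a smooth irreducible complex algebraic symplectic variety of dimension $2n$, with function field $\C(V)$;
\item $f:V\dashrightarrow V$ is birational and $f^*\omega=\omega$;
\item for $H\in\C(V)$, the rational vector field $X_H$ is defined by $dH=\omega(X_H,\cdot)$;
\item $\phi$ is a non-periodic Moebius transformation. It acts on $k=\C(z)$ by composition, with fixed field $\C$;
\item the elements fixed by an automorphism are called its \emph{constants}. Automorphisms and derivations act on matrices and series coefficient by coefficient;
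\item ``almost all $z$'' means all but finitely many.
\end{itemize}

\section{Integrability and isotropy}\label{integrability}

A \emph{first integral} of $f$ is a function $H\in\C(V)$ with $H\circ f=H$.

\begin{defi}\label{defint}
We call $f$ integrable (in the non-commutative sense) when, for some $0\le\ell\le n$, there are functionally independent first integrals $H_1,\dots,H_{n+\ell}$ for which $X_{H_1},\dots,X_{H_{n-\ell}}$ span $\bigcap_i\ker dH_i$ over $\C(V)$.
\end{defi}

Liouville integrability is the case $\ell=0$. We shall only use the following property.

\begin{defi}
A family $H_1,\dots,H_m\in\C(V)$ has isotropic levels if $\omega$ vanishes on the $\C(V)$-vector space $\bigcap_i\ker dH_i$.
\end{defi}

The family in Definition \ref{defint} has isotropic levels, because
\[
\omega(X_{H_i},X_{H_j})=dH_i(X_{H_j})=0\qquad\text{for } i,j\le n-\ell.
\]

\section{Linear difference equations and derivations}\label{linear}

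\subsection{Picard-Vessiot rings}\label{PV}

Let $A\in GL_{2n}(k)$. A \emph{Picard-Vessiot ring} of $\phi Y=AY$ is a $k$-algebra $R=k[\Y,\det\Y^{-1}]$ with an automorphism extending $\phi$, such that $\phi\Y=A\Y$ and the only $\phi$-stable ideals are $0$ and $R$. The \emph{Galois group} $G$ consists of the $k$-automorphisms of $R$ commuting with $\phi$. We use the following facts from van der Put and Singer \cite[Chapter 1]{vdPS}:
\begin{itemize}
\item $R$ exists, is unique up to isomorphism, and its constants are $\C$;
\item $G$ acts by $\Y\mapsto\Y g$, and is thus an algebraic subgroup of $GL_{2n}(\C)$;
\item $R=R_1\times\dots\times R_s$, where the $R_i$ are domains permuted cyclically by $\phi$.
\end{itemize}
Let $\g$ be the Lie algebra of $G$, and let $K\supset k$ be the fraction field of $R_1$. It carries the automorphism $\phi^s$. We still write $\Y$ for the image of $\Y$ in $GL_{2n}(K)$.

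\subsection{Derivations}

\begin{lem}\label{galois}
The constants of $(K,\phi^s)$ are $\C$. For each $\xi\in\g$ there is a $k$-derivation $\partial_\xi$ of $K$ with $\partial_\xi\Y=\Y\xi$.
\end{lem}

\begin{proof}
If $c\in K$ is fixed by $\phi^s$, then $c'=(c,\phi c,\dots,\phi^{s-1}c)\in\prod_i\operatorname{Frac}R_i$ is fixed by $\phi$. The ideal $\{r\in R\mid rc'\in R\}$ is non-zero and $\phi$-stable. Hence $c'$ is a constant of $R$, and $c\in\C$.

If a polynomial $P$ over $k$ vanishes at $\Y$, then $P(\Y g)=0$ for all $g\in G$. Differentiating at the identity of $G$ gives $dP_\Y(\Y\xi)=0$. So $P(\Y)\mapsto dP_\Y(\Y\xi)$ is a well-defined $k$-derivation of $k[\Y]$, hence of its localization $R$. Like any derivation it kills idempotents, so it preserves $R_1$ and extends to $K$.
\end{proof}

\begin{lem}\label{extension}
Let $L\supset K$ be a field with an automorphism $\psi$ extending $\phi^s$. Every $k$-derivation $\partial$ of $K$ extends to a derivation of $L$ that kills all the constants of $(L,\psi)$.
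\end{lem}

\begin{proof}
Let $C$ be the field of constants of $L$, and $(c_i)$ a basis of $C$ over $\C$. Suppose the $c_i$ are linearly dependent over $K$, and take a shortest relation $\sum a_ic_i=0$, with one $a_i$ equal to $1$. The relation $\sum(\psi a_i-a_i)c_i=0$ is shorter, hence trivial. By Lemma \ref{galois} all the $a_i$ lie in $\C$, which is absurd.

Thus $K[C]=K\otimes_\C C$, and $\partial\otimes\mathrm{id}$ is a derivation of this ring killing $C$. It extends to the fraction field, and then to $L$, since in characteristic zero a derivation extends to every field extension.
\end{proof}

The extension is not required to commute with $\psi$. This is why we need no Galois theory for $L$.

\section{Expansion along an adapted curve}\label{arcs}

\subsection{The discrete variational equation}

\begin{defi}
A rational embedding $\iota:\mathbb P^1(\C)\dashrightarrow V$ is a $\phi$-adapted curve if, for almost all $z$, the map $f$ is defined at $\iota(z)$ and sends it to $\iota(\phi z)$. The discrete variational equation along $\iota$ is $\phi Y=AY$, where $A$ is the matrix of $Df(\iota)$ in a rational trivialization of $\iota^*TV$.
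\end{defi}

Changing the trivialization does not change the Galois group. Choose $x_1,\dots,x_{2n}\in\C(V)$ which are local coordinates at one point of the curve, hence at $\iota(z)$ for almost all $z$, and use the basis $\partial/\partial x_i$. We view $dF$ as the row of partial derivatives of $F$. Let $\Omega$ be the matrix of $\omega$, and put $\Omega_0=\Omega(\iota)\in GL_{2n}(k)$. On the curve, $f^*\omega=\omega$ reads
\begin{equation}\label{symp}
\tr A\,(\phi\Omega_0)\,A=\Omega_0 .
\end{equation}
In particular $A\in GL_{2n}(k)$.

\subsection{The generic arc}

Let $\Ocal$ be the ring of rational functions that are regular at $\iota(z)$ for almost all $z$. Its fraction field is $\C(V)$. The Taylor series of $F\in\Ocal$ at $\iota(z)$ is
\[
\widehat F(z,h)=\sum_\alpha\frac{1}{\alpha!}\,\frac{\partial^{|\alpha|}F}{\partial x^\alpha}(\iota(z))\,h^\alpha\ \in\ k[[h_1,\dots,h_{2n}]].
\]
Let $\widehat f(z,h)=A(z)h+\cdots$ be the Taylor series of $x\circ f$ with its constant term removed. Composition of Taylor series gives
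\begin{equation}\label{comp}
\widehat{F\circ f}(z,h)=\widehat F\bigl(\phi z,\widehat f(z,h)\bigr).
\end{equation}

Take columns $v_1,v_2,\dots$ of $2n$ indeterminates each, and put
\[
E=k(v_1,v_2,\dots),\qquad v=\eps v_1+\eps^2v_2+\cdots,\qquad F[v]=\widehat F(z,v)\in E[[\eps]].
\]
Thus $F[v]$ is the value of $F$ on the \emph{generic arc} $x=x(\iota(z))+v$. We extend $\phi$ to $E$ by declaring this arc to be a solution of the dynamical system:
\begin{equation}\label{solution}
\phi v=\widehat f(z,v).
\end{equation}
Explicitly, $\phi v_1=Av_1$ and $\phi v_j=Av_j+p_j(v_1,\dots,v_{j-1})$, with $p_j$ polynomial over $k$. Since $A$ is invertible, these triangular formulas define an automorphism of $k[v_1,v_2,\dots]$, hence of $E$.

\begin{lem}\label{arc}
The map $F\mapsto F[v]$ extends to a field embedding $\C(V)\to E((\eps))$. Moreover:
\begin{itemize}
\item[(i)] if $H$ is a first integral of $f$, all the coefficients of $H[v]$ are fixed by $\phi$;
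\item[(ii)] if $\partial$ is a $k$-derivation of a field containing $E$, then $\partial(F[v])=(dF)[v]\,\partial v$ for all $F\in\C(V)$.
\end{itemize}
\end{lem}

\begin{proof}
The map is a ring morphism on $\Ocal$. If $F\ne0$ then $\widehat F\ne0$, and setting $v_j=0$ for $j\ge2$ in $F[v]$ gives $\widehat F(z,\eps v_1)\neq0$. So the morphism is injective and extends to $\C(V)$.

For $F\in\Ocal$, equations (\ref{comp}) and (\ref{solution}) give $\phi(F[v])=\widehat F(\phi z,\phi v)=(F\circ f)[v]$, and (ii) is the chain rule for $\widehat F(z,v)$. Both identities pass to quotients, and the first one implies (i).
\end{proof}

\section{Isotropy and Galois theory}\label{main}

\subsection{Statement of the main theorem}

By section \ref{integrability}, the following statement contains Theorem \ref{CRtheo}.

\begin{theo}\label{maintheo}
Suppose that $f$ has a family of first integrals $H_1,\dots,H_m$ with isotropic levels. Let $G$ be the Galois group of the discrete variational equation along a $\phi$-adapted curve. Then $G^0$ is commutative.
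\end{theo}

Nothing is assumed about the $H_i$ on the curve, which may lie in their critical, polar or indeterminacy locus.

\subsection{Proof of the main theorem}

Let $L=K(v_1,v_2,\dots)$, the fraction field of $K\otimes_kk[v_1,v_2,\dots]$. The automorphisms $\phi^s$ of the two factors agree on $k$, so they define an automorphism $\psi$ of $L$. The following are constants of $(L,\psi)$:
\begin{itemize}
\item the coefficients of the series $H_i[v]$, by Lemma \ref{arc}(i);
\item the entries of $y=\Y^{-1}v_1$, because $\psi$ multiplies both $\Y$ and $v_1$ on the left by $(\phi^{s-1}A)\cdots(\phi A)A$;
\item the entries of the invertible skew-symmetric matrix $B=\tr\Y\,\Omega_0\Y$, by (\ref{symp}).
\end{itemize}

Let $\xi,\eta\in\g$. By Lemma \ref{extension}, extend $\partial_\xi$ and $\partial_\eta$ to derivations of $L$ killing the constants. Applying $\partial_\xi$ to $H_i[v]$ (with Lemma \ref{arc}(ii)), to $v_1=\Y y$ and to $B$, we obtain
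\begin{equation}\label{three}
(dH_i)[v]\,\partial_\xi v=0,\qquad \partial_\xi v_1=\Y\xi y,\qquad \tr\xi B+B\xi=0 ,
\end{equation}
and likewise for $\eta$.

The common kernel of the rows $dH_i$ in $\C(V)^{2n}$ is isotropic for $\Omega$. A basis of this kernel remains a basis of the kernel after the field extension $\C(V)\to L((\eps))$, $F\mapsto F[v]$. So the first equality in (\ref{three}) gives
\[
\tr(\partial_\xi v)\;\Omega[v]\;\partial_\eta v=0 .
\]
Now $\Omega[v]=\Omega_0+O(\eps)$, and $\partial_\xi v=\eps\,\Y\xi y+O(\eps^2)$ by the second equality. The coefficient of $\eps^2$ is therefore
\[
\tr y\,(\tr\xi B\eta)\,y=0 .
\]
The entries of $y$, like those of $v_1$, are algebraically independent over $K$. Hence the matrix $\tr\xi B\eta$, which has entries in $K$, is skew-symmetric. Adding it to its transpose and using the third equality, we find
\[
0=\tr\xi B\eta-\tr\eta B\xi=B(\eta\xi-\xi\eta).
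\]
Thus $\g$ is commutative, and so is the connected complex algebraic group $G^0$.\hfill$\square$

\begin{rem}
The coefficients $v_2,v_3,\dots$ are what makes Ziglin's lemma unnecessary. Suppose that $a,b$ are two of the coordinates, vanishing on the curve, and that $H_1=a$, $H_2=a^2+b^3$. The lowest order terms $a$ and $a^2$ are dependent, and Ziglin's lemma would replace $H_2$ by $H_2-H_1^2$. On the generic arc, $H_1[v]=a_1\eps+a_2\eps^2+\cdots$, and the coefficient of $\eps^3$ in $H_2[v]$ is $2a_1a_2+b_1^3$. A derivation killing all the coefficients kills $b_1$ automatically.
\end{rem}

\section{An example}\label{example}

We check that Theorem \ref{maintheo} applies to more maps than Theorem \ref{CRtheo}. On $V=(\C^*)^4$ put
\[
\theta=\frac{dx_2}{x_2}+\sqrt2\,\frac{dx_3}{x_3}+\sqrt3\,\frac{dx_4}{x_4},\qquad
\omega=\frac{dx_1}{x_1}\wedge\theta+\frac{dx_3}{x_3}\wedge\frac{dx_4}{x_4}.
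\]
The map $f(x)=(2x_1,x_2,x_3,x_4)$ is symplectic, and $\iota(z)=(z,1,1,1)$ is adapted to $\phi z=2z$. The field of first integrals is $\C(x_2,x_3,x_4)$. The levels of $x_2,x_3,x_4$ are curves, so they are isotropic.

Suppose that $f$ satisfies Definition \ref{defint}. Then $x_1\partial/\partial x_1$ is a combination of at most two fields $X_{H_i}$, so $\theta$ is a combination of at most two forms $dH_i$ with $H_i\in\C(x_2,x_3,x_4)$. Hence $\theta$ vanishes on some irreducible algebraic curve of $(\C^*)^3$, taken in a general level set of these functions. At each point of the smooth projective model of that curve, the residue of $\theta$ is
\[
\operatorname{ord}x_2+\sqrt2\operatorname{ord}x_3+\sqrt3\operatorname{ord}x_4=0 .
\]
All these orders must vanish, so $x_2,x_3,x_4$ are constant on the curve, a contradiction.

\end{document}
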